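\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\oo}{\mathcal O}
\newcommand{\pf}{^{1/p^\infty}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\GL}{\operatorname{GL}}

\title{Wild automorphisms of perfect power series rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}
Perfect power series rings gained prominence with P. Scholze's theory of perfectoid spaces, where they appear as rings of functions on polydiscs \cite{Sch}. Answering a question of J. Weinstein, K.S. Kedlaya determined their automorphisms in one variable \cite{Ked}. If $K$ is a perfect field of characteristic $p$, every continuous $K$-automorphism of $K[[x\pf]]$ is the product of an automorphism of $K[[x]]$ and a power of the substitution $x\mapsto x^p$.

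That work leaves open the case of several variables. The literal analogue fails for a trivial reason: the automorphism
$$
(x,y)\longmapsto \Big(x,\ y+\sum\nolimits_{m\ge1}x^{m+1/p^m}\Big)
$$
has exponents with unbounded denominators. However, it is a limit of products of ordinary automorphisms and partial Frobenius maps. The real question is whether these products are dense in the group of all automorphisms.

In this paper, we show that the answer is negative, over every perfect field. Let $\Delta=x^{1/p}y-xy^{1/p}$. We prove that
$$
(x,y)\longmapsto\left(x+x^p\Delta,\ y+y^p\Delta\right)
$$
is an automorphism of $K[[x\pf,y\pf]]$ which is not a limit of such products. More generally, we consider the \emph{tame group}, generated by all automorphisms which fix one of the two variables. We show that this group is nowhere dense, and that $x+x^p\Delta$ is not even a limit of tame coordinates (Theorem \ref{main}).

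The method applies without change to closed perfectoid polydiscs over a non-trivially valued field. We find that Kedlaya's description remains valid for the disc (Theorem \ref{disc}), while the tame group of the bidisc is nowhere dense. The obstruction we use is specific to two variables, and we do not decide whether density holds in three or more.

Our examples are modelled on P.M. Cohn's invertible matrix which is not a product of elementary matrices \cite{Cohn}, with the inverse of Frobenius inserted between its column and its row. The automorphisms of M. Nagata \cite{Nag} and D. Anick are of a similar nature, and U. Umirbaev's proof that the latter is wild also rests on non-elementary matrices \cite{Um}. There is a marked difference with polynomial automorphisms in characteristic zero, all of which are formal limits of tame ones \cite{An}.

The proofs take place in the graded algebra of a valuation. To a coordinate $u$ we attach the initial term of its increment $u(x+h)-u(x)$. In the spirit of Cohn's argument, we then follow these initial terms along a factorization into elementary automorphisms.

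Section 1 fixes the setting. In section 2 we introduce the increments, and we show that their initial terms generate the graded algebra as soon as they are algebraically independent. Section 3 applies this to one variable.

In section 4 we find a property shared by all limits of tame coordinates in two variables, and in section 5 we construct coordinates which lack it.

Finally, section 6 contains some consequences for arbitrary perfect base rings, for perfectoid fields of characteristic zero, and for purely inseparable extensions of regular local rings.

\section{Perfect polydiscs and their automorphisms}
\subsection{Initial terms}
Let $w$ be a valuation on a domain $D$, with $w(a)=\infty$ only for $a=0$. Its graded algebra is the domain
$$
\gr_w(D)=\bigoplus\nolimits_\gamma\,\{a\in D\mid w(a)\ge\gamma\}/\{a\in D\mid w(a)>\gamma\}.
$$
The \emph{initial term} $H_w(a)$ of a non-zero $a\in D$ is its class in degree $w(a)$. The mapping $H_w$ is multiplicative.

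We shall use the following rule. Suppose that $a_1,\dots,a_m$ have the same value $\gamma$, and $w(b)>\gamma$. Then,
\begin{equation}\label{sum}
\sum\nolimits_i H_w(a_i)\ne0\ \Longrightarrow\ H_w\Big(b+\sum\nolimits_i a_i\Big)=\sum\nolimits_i H_w(a_i).
\end{equation}

\subsection{General setting}
Let $K$ be a perfect field of characteristic $p>0$, complete with respect to a valuation $v\colon K\to\R\cup\{\infty\}$. We deal simultaneously with two cases, and we fix a real number $s$ accordingly:\medskip

\begin{itemize}
\item[(F)] The \emph{formal case}: $v$ is trivial on $K$, and $s=1$.
\item[(T)] The \emph{Tate case}: $v$ is non-trivial on $K$, and $s=0$.
\end{itemize}\medskip

Let $P$ be the set of non-negative elements of $\Z[1/p]$. For $I\in P^n$, let $|I|$ be the sum of its entries. Consider variables $x=(x_1,\dots,x_n)$, and the ring $A=A_n$ of all series
$$
f=\sum\nolimits_{I\in P^n}c_Ix^I,\qquad c_I\in K,
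$$
such that, for every $M\in\R$, only finitely many $I$ satisfy $v(c_I)+s|I|\le M$.

This is a perfect domain, complete with respect to the valuation
$$
v(f)=\Min\{v(c_I)+s|I|\mid I\in P^n\},
$$
and it contains $K[x\pf]$ as a dense subring. Let $\oo\subset A$ be the subring of series with integer exponents. In the usual notation,
$$
\begin{array}{lll}
A=K[[x\pf]],&\quad \oo=K[[x]],&\quad\mbox{in case (F)},\\[1mm]
A=K\langle x\pf\rangle,&\quad \oo=K\langle x\rangle,&\quad\mbox{in case (T)}.
\end{array}
$$

We still write $x_i$ for $H_v(x_i)$. The graded algebra of $A$ is the perfect domain
$$
\G:=\gr_v(A)=\gr_v(K)[x\pf].
$$

An element $u$ of some $A_m$ is \emph{admissible} if $v(u)>0$ in case (F), or $v(u)\ge0$ in case (T). If $u_1,\dots,u_n$ are admissible, then $f\mapsto f(u_1,\dots,u_n)$ is a continuous $K$-algebra homomorphism $A_n\to A_m$.

All continuous $K$-algebra homomorphisms are of this form. In fact, they preserve $p$-th roots and topologically nilpotent elements; in case (T) they are bounded, so that they preserve power-bounded elements as well.

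Let $\Aut(A)$ be the group of $K$-algebra automorphisms of $A$ which are homeomorphisms. Define $\Aut(\oo)$ in the same way. By substitution, $\Aut(\oo)$ is a subgroup of $\Aut(A)$; its elements are the \emph{ordinary} automorphisms.

\begin{definition}
The \emph{coordinate system} of $\varphi\in\Aut(A)$ is $(\varphi(x_1),\dots,\varphi(x_n))$. The members of coordinate systems are called \emph{coordinates}.
\end{definition}

Coordinate systems embed $\Aut(A)$ into $A^n$, and we give $\Aut(A)$ the induced topology. For any $\tau\in\Aut(A)$, the translation $\varphi\mapsto\tau\circ\varphi$ is a homeomorphism.

\subsection{Tame automorphisms}
Suppose $n=2$, and write $x,y$ for the two variables.

\begin{definition}
An automorphism in $\Aut(A)$ is \emph{elementary} if it fixes $x$ or it fixes $y$. The \emph{tame group} $\T$ is the subgroup generated by all elementary automorphisms.

A coordinate is \emph{tame} if it is equal to $\varphi(x)$ or $\varphi(y)$ for some $\varphi\in\T$.
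\end{definition}

\begin{lemma}\label{ordinary}
The group $\T$ contains all ordinary automorphisms, and the partial Frobenius maps $(x,y)\mapsto(x^p,y)$ and $(x,y)\mapsto(x,y^p)$.
\end{lemma}

\begin{proof}
The partial Frobenius maps are elementary. Take $\varphi\in\Aut(\oo)$, with coordinate system $(f,g)$.

In case (F), the linear part of $\varphi$ is a product of elementary linear automorphisms.

In case (T), $\varphi$ induces an automorphism of $k[x,y]$, where $k$ is the residue field of $K$. By the theorem of Jung and van der Kulk \cite{Jung,vdK}, it is a product of substitutions $(x,\lambda y+q(x))$ and $(\lambda x+q(y),y)$, where $\lambda\in k^*$ and $q$ is a polynomial. These substitutions lift to elementary automorphisms in $\Aut(\oo)$.

Thus, in both cases we may assume that $v(f-x)>s$ and $v(g-y)>s$. The substitution $\epsilon\colon(x,y)\mapsto(x,g)$ satisfies
$$
v(\epsilon(a)-a)\ge v(a)+v(g-y)-s,\qquad\forall\,a\in\oo.
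$$
Hence, the geometric series in $\mathrm{id}-\epsilon$ converges, and $\epsilon\in\Aut(\oo)$. Since $\epsilon$ fixes $x$ and $\epsilon^{-1}\circ\varphi$ fixes $y$, we get $\varphi\in\T$.
\end{proof}

\section{Increments and their initial terms}\label{secInc}
In this section, $n$ is arbitrary. Let $B$ be the ring $A_{2n}$, in the variables $x=(x_1,\dots,x_n)$ and $h=(h_1,\dots,h_n)$. Each $b\in B$ has a unique convergent expansion
$$
b=\sum\nolimits_{J\in P^n}b_Jh^J,\qquad b_J\in A.
$$

\begin{definition}
The \emph{increment} of $f\in A$ is
$$
\delta f=f(x+h)-f(x)=\sum\nolimits_{J\ne0}(\partial_Jf)\,h^J\in B,\qquad \partial_Jf\in A.
$$
\end{definition}

The operator $\delta$ is additive, and $v(\delta f)\ge v(f)$. By setting $x=0$, we see that $\delta f\ne0$ if $f\notin K$. In particular, coordinates have non-zero increments.

\begin{lemma}\label{chain}
Let $u=(u_1,\dots,u_n)$ be a coordinate system, and denote $\delta u=(\delta u_1,\dots,\delta u_n)$. Then, each $h_i$ is the sum of a convergent series
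$$
h_i=\sum\nolimits_{J\ne0}a_J\,(\delta u)^J,\qquad a_J\in A.
$$
\end{lemma}

\begin{proof}
Let $\varphi$ be the automorphism determined by $u$, and take $g=\varphi^{-1}(x_i)$. Thus, $g(u)=x_i$. If we replace $x$ with $x+h$, we get $g(u+\delta u)=x_i+h_i$.

All $u_j$ and all $\delta u_j$ are admissible. Hence, there is a continuous endomorphism of $B$ sending $(x,h)$ to $(u,\delta u)$. We apply it to the expansion of $\delta g$, and we obtain
$$
h_i=g(u+\delta u)-g(u)=\sum\nolimits_{J\ne0}\varphi(\partial_Jg)\,(\delta u)^J.\qedhere
$$
\end{proof}

\subsection*{Two valuations on $B$}
For any real number $\rho>s$, consider the valuation
$$
\mu=\mu_\rho\colon B\longrightarrow\R\cup\{\infty\},\qquad \mu(b)=\Min\{v(b_J)+\rho|J|\mid J\in P^n\}.
$$
It extends the valuation $v$ of $A$, and $\mu(b)\ge v(b)$ for all $b\in B$. If $b\ne0$, the minimum is attained at finitely many indices $J$, and $H_\mu(b)$ is the sum of the corresponding terms $H_v(b_J)h^J$. Thus,
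$$
\gr_\mu(B)=\G[h\pf].
$$

\begin{definition}
The \emph{symbol} $\sigma(b)=\sigma_\rho(b)$ of a non-zero $b\in B$ is the sum of the terms of $H_\mu(b)$ having least total degree in $h$.
\end{definition}

Symbols are initial terms too. Namely, the formula
$$
\mu^+(b)=\left(\mu(b),\deg_h\sigma(b)\right)
$$
defines a valuation with values in $\R^2$, ordered lexicographically. Its graded algebra is again $\G[h\pf]$, with a finer grading, and $H_{\mu^+}=\sigma$.\medskip

The next result is the basis of the paper. Its proof uses the fact that transcendental initial terms cannot cancel, which is a familiar tool in the theory of key polynomials; see for instance \cite[sec. 3]{Nart}.

\begin{proposition}\label{generate}
Let $u$ be a coordinate system, and let $w$ be one of the two valuations $\mu$, $\mu^+$. Denote $U=(U_1,\dots,U_n)$, where $U_j=H_w(\delta u_j)$.

If $U_1,\dots,U_n$ are algebraically independent over $\G$, then each $h_i\in\G[h\pf]$ is a finite sum
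$$
h_i=\sum\nolimits_{J\ne0}\alpha_J\,U^J,\qquad \alpha_J\in\G,\quad J\in P^n.
$$
\end{proposition}

\begin{proof}
Consider the series of Lemma \ref{chain}. The $v$-values of its terms tend to infinity, so that their $\mu$-values do the same. Hence, the least $w$-value of a term is attained on a finite non-empty set $S$ of indices, and the sum of all the other terms has a strictly larger $w$-value.

The monomials $U^J$, for $J\in P^n$, are linearly independent over $\G$. Indeed, a suitable $p^m$-th power of a linear relation among them would be an algebraic relation among $U_1,\dots,U_n$. Therefore,
$$
\sum\nolimits_{J\in S}H_v(a_J)\,U^J\ne0.
$$
By (\ref{sum}), this element is equal to $H_w(h_i)=h_i$.
\end{proof}

Symbols of increments are not affected by small perturbations.

\begin{lemma}\label{open}
Let $f,g\in A\setminus K$. If $v(f-g)>\mu(\delta f)$, then $\sigma(\delta f)=\sigma(\delta g)$.
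\end{lemma}

\begin{proof}
We have $\mu(\delta f-\delta g)\ge v(\delta(f-g))\ge v(f-g)>\mu(\delta f)$. Thus, $H_\mu(\delta f)=H_\mu(\delta g)$.
\end{proof}

\section{Automorphisms in one variable}
Suppose $n=1$, and let $\Fr\in\Aut(A)$ be the substitution $x\mapsto x^p$.

\begin{lemma}\label{exponent}
For every coordinate $u$ there exists $m\in\Z$ such that $u^{p^m}$ belongs to $\oo$ and has a non-zero derivative.
\end{lemma}

\begin{proof}
Take $\rho>s$, and let $U=H_\mu(\delta u)$. Since $U\ne0$ and only positive powers of $h$ occur in $U$, this element is transcendental over $\G$. By Proposition \ref{generate},
$$
h=\sum\nolimits_{j>0}\alpha_jU^j.
$$
Let $d\le d'$ be the least and the greatest exponent of $h$ in $U$. Let $e\le e'$ be the least and the greatest index $j$ with $\alpha_j\ne0$. Since $\G$ is a domain, we get $de=1=d'e'$. Hence, $d=d'$. Also, $d$ is a positive unit of $\Z[1/p]$; that is, a power of $p$.

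Thus, for each $\rho>s$, the minimum of the numbers
$$
v(\partial_ju)+j\rho,\qquad j>0,
$$
is attained at a unique index $d=d(\rho)$. When $\rho$ varies in a bounded interval, only finitely many indices compete for this minimum, because $v(\partial_ju)+js$ tends to infinity. Therefore, $d(\rho)$ is locally constant, and hence constant, on $(s,\infty)$.

By letting $\rho$ tend to infinity, we deduce that
$$
\partial_du\ne0,\qquad \partial_ju=0\ \mbox{ for }\ 0<j<d.
$$
The operator $\delta$ commutes with $p$-th powers. Hence, after replacing $u$ with $u^{1/d}$, we may assume that $d=1$.

Write $u=\sum_ic_ix^i$. Let $i=\ell+j$, with $\ell\in\Z_{\ge0}$ and $0<j<1$. The coefficient of $x^\ell h^j$ in $u(x+h)$ is $c_i$, so that $\partial_ju=0$ implies $c_i=0$. Thus, $u\in\oo$, and its derivative is $\partial_1u\ne0$.
\end{proof}

In case (F), the following theorem is due to Kedlaya \cite{Ked}. In case (T), it describes the automorphisms of the closed perfectoid unit disc.

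\begin{theorem}\label{disc}
For $n=1$, we have $\Aut(A)=\Aut(\oo)\rtimes\Fr^{\Z}$.
\end{theorem}

\begin{proof}
Take $\varphi\in\Aut(A)$. By Lemma \ref{exponent}, after replacing $\varphi$ with some $\varphi\circ\Fr^m$, we may assume that $u=\varphi(x)$ belongs to $\oo$, and $u'\ne0$.

By the same lemma, there exists $\ell\in\Z$ such that $g=\varphi^{-1}(x)^{p^\ell}$ belongs to $\oo$, and $g'\ne0$. Then, $x^{p^\ell}=g(u)$ is an element of $\oo$ with derivative $\varphi(g')\,u'\ne0$. This forces $\ell=0$, so that $\varphi\in\Aut(\oo)$.

Finally, conjugation by $\Fr^{\pm1}$ preserves $\Aut(\oo)$, because it acts on a coordinate by raising its coefficients to the power $p^{\mp1}$. Also, $\Fr^m$ is ordinary only for $m=0$.
\end{proof}

\section{Symbols of tame coordinates}\label{secTame}
From now on, $n=2$. In this section we fix an arbitrary $\rho>s$.

Let $\Omega$ be an algebraic closure of the field of fractions of $\G$. Every element of $\G[h\pf]$ determines a function $\Omega^2\to\Omega$.

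By a \emph{form} of degree $d>0$ we mean a non-zero $S\in\G[h\pf]$, all of whose terms have total degree $d$ in $h$. Some $p^m$-th power of $S$ is a binary form in the usual sense. Hence, the zero set of $S$ in $\Omega^2$ is a finite non-empty union of lines through the origin. If it is a single line, with linear equation $\ell=0$, then $S=c\,\ell^d$ for some $c\in\Omega^*$.

For any coordinate $u$, the symbol $\sigma(\delta u)$ is a form.

\begin{definition}
A form $S$ of degree $d$ is \emph{straight} if
$$
S=c\,(\alpha h_1+\beta h_2)^d,
$$
for some $c,\alpha,\beta\in\G$ such that $\alpha\G+\beta\G=\G$.
\end{definition}

Let $(u_1,u_2)$ be a coordinate system. Denote $S_i=\sigma(\delta u_i)$, and let $d_i$ be the degree of this form. We distinguish two cases.

\begin{lemma}\label{indep}
If $S_1,S_2$ are algebraically independent over $\G$, then both are straight.
\end{lemma}

\begin{proof}
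By Proposition \ref{generate}, there are identities
\begin{equation}\label{inverse}
h_i=\sum\nolimits_{J=(j_1,j_2)}\alpha_{i,J}\,S_1^{j_1}S_2^{j_2},\qquad \alpha_{i,J}\in\G,\quad i=1,2.
\end{equation}
In particular, the mapping $(S_1,S_2)\colon\Omega^2\to\Omega^2$ is injective.

Let $\Omega e$ be a line on which $S_1$ vanishes. On this line, our mapping is given by
$$
te\longmapsto\left(0,\,t^{d_2}S_2(e)\right).
$$
By injectivity, $S_2(e)\ne0$ and $d_2$ is a power of $p$. Hence, every such line contains a preimage of $(0,1)$, and $S_1$ vanishes on only one line. The same argument applies with the roles of $S_1$ and $S_2$ interchanged.

Thus, $S_i=\ell_i^{d_i}$ for certain linear forms $\ell_1,\ell_2$ with coefficients in $\Omega$. Since $d_i$ is a power of $p$ and the ring $\G[h\pf]$ is perfect, these coefficients belong to $\G$.

By injectivity, $\ell_1$ and $\ell_2$ are linearly independent. Hence, the monomials $\ell_1^{j_1}\ell_2^{j_2}$, for $j_1,j_2\in P$, are linearly independent over $\Omega$. Therefore, (\ref{inverse}) must be the expression of $h_i$ as a linear combination of $\ell_1$ and $\ell_2$.

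This shows that the matrix of coefficients of $\ell_1,\ell_2$ belongs to $\GL_2(\G)$. In particular, each of its rows generates the unit ideal.
\end{proof}

\begin{lemma}\label{dep}
If $S_1,S_2$ are algebraically dependent over $\G$, and one of them is straight, then both are straight.
\end{lemma}

\begin{proof}
Suppose that $S_1=c\,\ell^{d_1}$, where $\ell=\alpha h_1+\beta h_2$ and $\alpha\G+\beta\G=\G$.

Consider a non-trivial relation $\sum c_{ij}S_1^iS_2^j=0$, with $c_{ij}\in\G$. By separating degrees in $h$, we may assume that $id_1+jd_2$ takes the same value on all its terms. After dividing by a power of $S_2$, exactly one term has $j=0$. Hence, every zero of $S_2$ is a zero of $S_1$, and we get $S_2=c'\ell^{d_2}$ for some $c'\in\Omega^*$.

Take $e\in\G^2$ such that $\ell(e)=1$. Then, $c'=S_2(e)$ belongs to $\G$.
\end{proof}

\begin{theorem}\label{straight}
If $u$ is a tame coordinate, then $\sigma_\rho(\delta u)$ is straight for all $\rho>s$.
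\end{theorem}

\begin{proof}
By Lemmas \ref{indep} and \ref{dep}, in any coordinate system the two symbols are either both straight, or both non-straight.

Let $\varphi=\epsilon_1\circ\cdots\circ\epsilon_m$ be a product of elementary automorphisms. Consider the partial products
$$
\varphi_0=\mathrm{id},\qquad \varphi_i=\varphi_{i-1}\circ\epsilon_i,\quad 1\le i\le m.
$$
The two symbols attached to $\varphi_0$ are $h_1$ and $h_2$, which are straight. Since $\epsilon_i$ fixes a variable, the coordinate systems of $\varphi_{i-1}$ and $\varphi_i$ have a member in common. By induction, the two symbols attached to each $\varphi_i$ are straight.
\end{proof}

\section{Construction of wild automorphisms}\label{secWild}
We write again $x,y$ for the two variables of $A$. Their increments are $h_1,h_2$.

\subsection{A family of automorphisms}

\begin{proposition}\label{family}
Take $a,b\in K[x^p,y^p]$ with $v(a)>0$ and $v(b)>0$. Let
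$$
z=(bx-ay)^{1/p},\qquad f=x+az,\qquad g=y+bz.
$$
Then, $(f,g)$ is a coordinate system. Moreover, $x^p$ and $y^p$ belong to the closure of $K[f,g]$ in $A$.
\end{proposition}

\begin{proof}
In case (F), our assumptions imply $v(a),v(b)\ge p$. Thus, in both cases we have $v(f-x)>s$ and $v(g-y)>s$.

Let $\varphi$ be the endomorphism of $A$ sending $(x,y)$ to $(f,g)$. It modifies each monomial by an element of strictly larger value. Hence, $\varphi$ preserves $v$. In particular, $\varphi$ is a homeomorphism onto its image, which is a closed perfect $K$-subalgebra of $A$. If this image contains $x^p$ and $y^p$, it is equal to $A$. Therefore, it suffices to prove the last statement.

Since $bf-ag=bx-ay=z^p$, we have
\begin{equation}\label{fixed}
x^p=f^p-a^p(bf-ag),\qquad y^p=g^p-b^p(bf-ag).
\end{equation}
Write $a=a_0(x^p,y^p)$ and $b=b_0(x^p,y^p)$, with $a_0,b_0\in K[X,Y]$. Consider the polynomial mapping in the variables $X,Y$:
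$$
\Phi(X,Y)=\left(f^p-a_0^p\,(b_0f-a_0g),\ \ g^p-b_0^p\,(b_0f-a_0g)\right).
$$
Its finitely many coefficients belong to $K[f,g]$, and they all have positive value. In case (F), this holds because $v(f),v(g)>0$. In case (T), the only exceptions are the constant terms, which have value zero; the others have positive value because so do all coefficients of $a_0$ and $b_0$.

Let $A^+=\{u\in A\mid v(u)\ge0\}$. We deduce that $\Phi$ maps $A^+\times A^+$ into itself, and there exists $\varepsilon>0$ such that
$$
v\left(\Phi(Q)-\Phi(Q')\right)\ge v(Q-Q')+\varepsilon,\qquad\forall\,Q,Q'\in A^+\times A^+,
$$
where the value of a pair is the least value of its two entries.

By (\ref{fixed}), the pair $(x^p,y^p)$ is a fixed point of $\Phi$. Hence, it is the limit of the iterates $\Phi^m(0,0)$, whose entries belong to $K[f,g]$.
\end{proof}

\subsection{The tame group is nowhere dense}
Take an element $c$ of the following kind:
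$$
c=x^m,\ \ m\in\Z_{\ge0},\ \mbox{ in case (F)};\qquad c\in K^*,\ \ v(c)>0,\ \mbox{ in case (T)}.
$$
We apply Proposition \ref{family} to $a=(cx)^p$ and $b=(cy)^p$. Then, $z=c\Delta$, where
$$
\Delta=x^{1/p}y-xy^{1/p}.
$$
We obtain an automorphism $\varphi_c\in\Aut(A)$, with coordinate system
$$
f_c=x+c^{p+1}x^p\Delta,\qquad g_c=y+c^{p+1}y^p\Delta.
$$
Let $\gamma=v(f_c-x)>s$, and consider the real number
$$
\rho_c=s+\dfrac p{p-1}\,(\gamma-s)>s.
$$

\begin{lemma}\label{notstraight}
For $\rho=\rho_c$, we have $\mu_\rho(\delta f_c)=\rho$, and $\sigma_\rho(\delta f_c)$ is not straight.
\end{lemma}

\begin{proof}
We have $\delta f_c=h_1+\delta(f_c-x)$, and
$$
f_c-x=c^{p+1}\left(x^{p+1/p}\,y-x^{p+1}y^{1/p}\right).
$$
Both monomials have value $\gamma$, and the binomial coefficients belong to $\F_p$. Hence, every monomial of $\delta(f_c-x)$ of total degree $j$ in $h$ has $\mu$-value $\gamma+j(\rho-s)$.

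The least degree which occurs is $j=1/p$. The part of this degree is
$$
c^{p+1}x^p\left(y\,h_1^{1/p}-x\,h_2^{1/p}\right),
$$
and its $\mu$-value is $\gamma+(\rho-s)/p=\rho=\mu(h_1)$. Thus, $\mu(\delta f_c)=\rho$. Since $1/p<1$, we get
$$
\sigma(\delta f_c)=H_v(c)^{p+1}x^p\left(y^ph_1-x^ph_2\right)^{1/p}.
$$

If this form is a multiple of $(\alpha h_1+\beta h_2)^{1/p}$, with $\alpha,\beta\in\G$, then $\alpha x^p=-\beta y^p$. By comparing monomials in $\G=\gr_v(K)[x\pf,y\pf]$, we see that $\alpha\in y^p\G$ and $\beta\in x^p\G$. Hence, $\alpha$ and $\beta$ do not generate the unit ideal.
\end{proof}

\begin{theorem}\label{main}
Let $n=2$. In both cases \emph{(F)} and \emph{(T)}, the following statements hold.
\begin{enumerate}
\item Every tame coordinate $u$ satisfies $v(f_c-u)\le\rho_c$.
\item The automorphism $\varphi_c$ does not belong to the closure of $\T$.
\item The group $\T$ is nowhere dense in $\Aut(A)$.
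\end{enumerate}
In particular, the ordinary automorphisms and the partial Frobenius maps generate a nowhere dense subgroup of $\Aut(A)$.
\end{theorem}

\begin{proof}
Take $\rho=\rho_c$. If a coordinate $u$ satisfies $v(f_c-u)>\rho$, then Lemmas \ref{open} and \ref{notstraight} show that $\sigma(\delta u)=\sigma(\delta f_c)$ is not straight. By Theorem \ref{straight}, $u$ is not tame. This proves (1), which implies (2).

Suppose that the closure of $\T$ contains a non-empty open set $V$, and take $\tau\in V\cap\T$. Then, $\tau^{-1}\circ V$ is a neighbourhood of the identity contained in the closure of $\T$. This contradicts (2), because $\varphi_c$ tends to the identity as $v(c)$ tends to infinity. This proves (3).

The last statement follows from Lemma \ref{ordinary}.
\end{proof}

\noindent{\bf Example. }In case (F), take $c=1$. Then, $\gamma=p+1+1/p$ and $\rho_c=p(p+1)/(p-1)$. Thus, no tame coordinate agrees with $x+x^p\Delta$ in all degrees up to $p(p+1)/(p-1)$, inclusive. For $p=2$ and $p=3$, this bound is $6$.

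\section{Some consequences}
\subsection{Perfect base rings}
The setting of \cite{Ked} allows any perfect ring $R$ of characteristic $p$ as a ring of coefficients. Let $A_R$ be the $(x,y)$-adic completion of $R[x\pf,y\pf]$. We topologize its group of continuous $R$-automorphisms by means of coordinate systems, as above.

\begin{corollary}
Let $R$ be a non-zero perfect ring. The continuous $R$-automorphisms of $R[[x,y]]$ and the partial Frobenius maps do not generate a dense subgroup of the group of continuous $R$-automorphisms of $A_R$.
\end{corollary}

\begin{proof}
The automorphism $\varphi_1$ and its inverse are defined over $\F_p$, so that $\varphi_1$ determines an automorphism of $A_R$.

The quotient of $R$ by a maximal ideal is a perfect field $K$. Reduction of coefficients sends ordinary automorphisms to ordinary automorphisms, and partial Frobenius maps to partial Frobenius maps. Also, it is compatible with products and limits. Hence, the result follows from Theorem \ref{main}, applied to $K$.
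\end{proof}

\subsection{Perfectoid fields of characteristic zero}
Let $L$ be a perfectoid field, with tilt $K=L^\flat$. Tilting is an equivalence between perfectoid $L$-algebras and perfectoid $K$-algebras, and it sends $L\langle x\pf\rangle$ to $K\langle x\pf\rangle$, in any number of variables \cite[Thm. 5.2, Prop. 5.20]{Sch}. Thus, the two algebras have the same group of continuous automorphisms, and case (T) of our results applies to it. For instance, Theorem \ref{disc} yields the following description.

\begin{corollary}
The group of continuous $L$-automorphisms of the algebra $L\langle x\pf\rangle$ in one variable is isomorphic to $\Aut\left(L^\flat\langle x\rangle\right)\rtimes\Z$.\hfill{$\Box$}
\end{corollary}

\subsection{Purely inseparable extensions of regular local rings}
We work in case (F), with $c=1$. By Proposition \ref{family}, we have inclusions
$$
K[[x^p,y^p]]\subset K[[f_1,g_1]]\subset K[[x^{1/p},y^{1/p}]].
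$$
The second one is a purely inseparable extension of regular local rings. It has degree $p^2$, because the initial terms of $f_1,g_1$ are the $p$-th powers of the parameters $x^{1/p},y^{1/p}$.

We say that two subrings of $A$ are \emph{adjacent} if they can be labelled $C,D$ in such a way that $C^p\subset D\subset C$. We recall a theorem of T. Kimura and H. Niitsuma \cite{KN}: if moreover $C$ and $D$ are regular local rings, and $C$ is a finite $D$-module, then $C$ has a $p$-basis over $D$.

Our extension cannot be reduced to extensions of this kind, even if we are allowed to move both up and down.

\begin{corollary}
There is no finite sequence of regular local subrings of $A$, starting at $K[[x^{1/p},y^{1/p}]]$ and ending at $K[[f_1,g_1]]$, whose consecutive terms are adjacent.
\end{corollary}

\begin{proof}
Let us call a subring \emph{tame} if it is equal to $\tau(\oo)$ for some $\tau\in\T$. By Lemma \ref{ordinary}, every regular system of parameters of a tame ring is the coordinate system of an element of $\T$. Also, a ring $C$ is tame if and only if $C^p$ is tame.

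The ring $K[[x^{1/p},y^{1/p}]]$ is tame, while $K[[f_1,g_1]]$ is not, by Theorem \ref{main}. Hence, it suffices to show that a regular local ring $D$ adjacent to a tame ring $C$ is tame.

After replacing $C$ with $C^{1/p}$ if necessary, we may assume that $C^p\subset D\subset C$. Since $C$ is free of rank $p^2$ over $C^p$, the ring $D$ is complete of dimension two, with coefficient field $K$, and $C$ has a $p$-basis over $D$ with at most two elements.

If this $p$-basis is empty, then $D=C$. If it has two elements, then $D$ is integral over the normal domain $C^p$ and has the same field of fractions, so that $D=C^p$.

Otherwise, $C=D[t]\simeq D[T]/(T^p-t^p)$, and we may assume that $t$ belongs to the maximal ideal of $C$. Since $C$ is regular, $t^p$ does not belong to the square of the maximal ideal of $D$. Thus, $D=K[[u,t^p]]$ and $C=K[[u,t]]$ for some $u\in D$. Hence, $D$ is obtained from $C$ by a partial Frobenius map, and it is tame.
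\end{proof}

\end{document}
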